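\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\Int}{\operatorname{\mathsf{int}}}
\newcommand{\cl}{\operatorname{\mathsf{cl}}}
\newcommand{\simpa}{\rightsquigarrow}
\newcommand{\univ}{[\forall]}
\newcommand{\SSIC}{\mathsf{S^2IC}}
\newcommand{\MSSIC}{\mathsf{MS^2IC}}
\newcommand{\UMSSIC}{\mathsf{UMS^2IC}}
\newcommand{\AMCon}{\mathsf{AMCon}}
\newcommand{\AMDeV}{\mathsf{AMDeV}}
\newcommand{\UMDeV}{\mathsf{UMDeV}}
\newcommand{\MKHaus}{\mathsf{MKHaus}}
\newcommand{\DFrm}{\mathsf{DFrm}}
\newcommand{\B}{\mathbf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

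\title{A direct completeness proof for the calculus of\\ modal compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bezhanishvili, Carai, Ghilardi, and Zhao proved that the modal symmetric strict implication calculus $\MSSIC$ is strongly sound and complete with respect to upper continuous modal de Vries algebras, and hence with respect to modal compact Hausdorff spaces. Their proof passes through an auxiliary calculus with $\Pi_2$-rules, MacNeille completions, and algorithmic correspondence theory.

In this paper we give a direct proof that needs none of these tools. We embed every finitely additive modal contact algebra into the regular open algebra of an explicit modal space, the product of a descriptive frame with a convergent sequence. Completeness then follows by a Lindenbaum construction. The same embedding yields the admissibility of the $\Pi_2$-rules, as well as completeness with respect to finitely additive lower continuous modal de Vries algebras.
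\end{abstract}

{\small\noindent 2020 \textit{Mathematics Subject Classification.} 03B45, 06E15, 06E25, 54E05.}

\section{Introduction}\label{sec:intro}

Stone duality \cite{St36} describes a zero-dimensional compact Hausdorff space by its clopen sets. De Vries duality \cite{deV62} describes an arbitrary compact Hausdorff space by its regular open sets, together with the relation $U\prec V$ which holds when the closure of $U$ lies in $V$. Reading $\prec$ as a connective leads to the \emph{symmetric strict implication calculus} $\SSIC$, which is sound and complete with respect to compact Hausdorff spaces \cite{BBSV19,Sa16}.

A \emph{modal compact Hausdorff space} \cite{BBH15} carries in addition a continuous binary relation, which makes its regular open sets into an upper continuous modal de Vries algebra. Bezhanishvili, Carai, Ghilardi, and Zhao \cite{BCGZ24} extended $\SSIC$ to a calculus $\MSSIC$ and proved it strongly sound and complete with respect to these algebras and spaces. Their argument, the only previous one that we know of, has two parts. First, three non-standard $\Pi_2$-rules are added to $\MSSIC$. The enlarged calculus is shown to be strongly complete by means of a general completeness theorem for such rules \cite{BCGL23}, first-order compactness, and MacNeille completions, and the spaces are then supplied by modal de Vries duality. Second, the rules are eliminated. For this, Kripke completeness of $\MSSIC$ is established with the SQEMA algorithm, and each rule is shown to be admissible by transforming Kripke countermodels.

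In this paper we construct the topological countermodel directly. An unprovable formula fails in a finitely additive modal contact algebra $(B,\prec,\Diamond)$, so it is enough to embed such an algebra into the regular open sets of a modal compact Hausdorff space. We first find an ordinary modal algebra $A$ and two homomorphisms $f_0,f_1\colon B\to A$ with
\begin{equation}\label{eq:two}
a\prec b \iff f_0(a)\vee f_1(a)\le f_0(b)\wedge f_1(b).
\end{equation}
We then multiply the dual space of $A$ by a sequence converging to $0$ from both sides, and represent $a$ by $f_0(a)$ to the left of $0$ and by $f_1(a)$ to the right. Over $0$, the closure of this set is $f_0(a)\vee f_1(a)$ and its interior is $f_0(a)\wedge f_1(a)$. So \eqref{eq:two} says precisely that $\prec$ is represented correctly. The completeness of the algebra and the conditions that the $\Pi_2$-rules were introduced to enforce hold automatically, because the target is the algebra of a space.

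Several ingredients come from earlier work. The two relations on ultrafilters that we use go back to J\'onsson and Tarski \cite{JT51} for $\Diamond$ and to the representation theory of contact algebras for $\prec$ (see \cite{DV07}); they appear together in \cite{Zh22}. The confluence property linking them is the one isolated in \cite[Def.~4.5]{BCGZ24}. The frame of pairs behind \eqref{eq:two} is taken from the proof of \cite[Thm.~4.12]{BCGZ24}, where it serves to eliminate one of the three rules; it is the usual presentation of a bisimulation as a span of p-morphisms \cite{Ru00}. Witnessing a contact by a point lying between two regions is familiar from the two-pronged forks of spatial logic (see \cite{KPWZ10}). Our contribution is the observation that a single product turns the frame of pairs into the required space, which makes the rest of the machinery unnecessary.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the calculus and its semantics. Section~\ref{sec:rep} contains the representation theorem, and Section~\ref{sec:compl} derives strong completeness from it. In Section~\ref{sec:adm}, which is not needed for the main theorem, we recover the admissibility results of \cite{BCGZ24} and treat lower continuous algebras, for which completeness was left open there.

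\section{Preliminaries}\label{sec:prelim}

In this section we fix the definitions, following \cite{BCGZ24}, and record the background facts that we use.

\subsection{Modal symmetric strict implication calculus}

Formulas are built from countably many propositional letters using the Boolean connectives, a binary connective $\simpa$, and a unary connective $\Box$. We put $\univ\phi:=\top\simpa\phi$ and $\Diamond\phi:=\neg\Box\neg\phi$.

\begin{definition}
The axioms of $\MSSIC$ are all instances of classical tautologies and of the following schemes:
\begin{itemize}[leftmargin=1.6cm,itemsep=0pt]
\item[(A1)] $(\bot\simpa\phi)\wedge(\phi\simpa\top)$;
\item[(A2)] $((\phi\vee\psi)\simpa\chi)\leftrightarrow((\phi\simpa\chi)\wedge(\psi\simpa\chi))$;
\item[(A3)] $(\phi\simpa(\psi\wedge\chi))\leftrightarrow((\phi\simpa\psi)\wedge(\phi\simpa\chi))$;
\item[(A4)] $(\phi\simpa\psi)\to(\phi\to\psi)$;
\item[(A5)] $(\phi\simpa\psi)\leftrightarrow(\neg\psi\simpa\neg\phi)$;
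\item[(A8)] $\univ\phi\to\univ\univ\phi$;
\item[(A9)] $\neg\univ\phi\to\univ\neg\univ\phi$;
\item[(A10)] $(\phi\simpa\psi)\leftrightarrow\univ(\phi\simpa\psi)$;
\item[(A11)] $\univ\phi\to(\neg\univ\phi\simpa\bot)$;
\item[(K)] $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$;
\item[(Add)] $(\phi\simpa\psi)\to(\Box\phi\simpa\Box\psi)$.
\end{itemize}
Its rules are modus ponens, (R) $\phi/\univ\phi$, (N) $\phi/\Box\phi$, and replacement of provable equivalents.
\end{definition}

Replacement is not displayed among the rules in \cite{BCGZ24}. It is part of the convention adopted there that the calculus is a normal modal system in the sense of \cite[Sec.~2]{BCGL23}; see \cite[Rem.~2.3 and Sec.~3]{BCGZ24}.

We write $\vdash\phi$ if $\phi$ is a theorem of $\MSSIC$, and $\Gamma\vdash\phi$ if $\vdash(\univ\gamma_1\wedge\dots\wedge\univ\gamma_n)\to\phi$ for some $n\ge0$ and $\gamma_1,\dots,\gamma_n\in\Gamma$. Allowing derivations from $\Gamma$ instead gives the same relation (see Remark~\ref{rem:global}).

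\subsection{Modal de Vries algebras and modal compact Hausdorff spaces}

\begin{definition}
A \emph{contact algebra} is a Boolean algebra $B$ with a binary relation $\prec$ such that:
\begin{itemize}[leftmargin=1.6cm,itemsep=0pt]
\item[(S1)] $0\prec0$ and $1\prec1$;
\item[(S2)] if $a\prec b$ and $a\prec c$, then $a\prec b\wedge c$;
\item[(S3)] if $a\prec c$ and $b\prec c$, then $a\vee b\prec c$;
\item[(S4)] if $a\le b\prec c\le d$, then $a\prec d$;
\item[(S5)] if $a\prec b$, then $a\le b$;
\item[(S6)] if $a\prec b$, then $\neg b\prec\neg a$.
\end{itemize}
It is a \emph{de Vries algebra} if $B$ is complete and moreover:
\begin{itemize}[leftmargin=1.6cm,itemsep=0pt]
\item[(S7)] if $a\prec b$, then $a\prec c\prec b$ for some $c$;
\item[(S8)] if $a\neq0$, then $b\prec a$ for some $b\ne0$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{modal} contact (or de Vries) algebra has in addition an operator $\Diamond$ such that $\Diamond0=0$ and $\Diamond(a_1\vee a_2)\prec\Diamond b_1\vee\Diamond b_2$ whenever $a_1\prec b_1$ and $a_2\prec b_2$. It is
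\begin{enumerate}[itemsep=0pt]
\item \emph{finitely additive} if $\Diamond$ preserves finite joins;
\item \emph{upper continuous} if $\Diamond a=\bigwedge\{\Diamond b:a\prec b\}$ for all $a$;
\item \emph{lower continuous} if $\Diamond a=\bigvee\{\Diamond b:b\prec a\}$ for all $a$.
\end{enumerate}
\end{definition}

By (S3) and (S4), the finitely additive modal contact algebras are exactly the contact algebras with an operator $\Diamond$ that preserves finite joins and satisfies
\begin{equation}\label{eq:prox}
a\prec b\ \Longrightarrow\ \Diamond a\prec\Diamond b.
\end{equation}

In a modal contact algebra we interpret $\Box$ as $\neg\Diamond\neg$, and we let $a\simpa b$ be $1$ if $a\prec b$ and $0$ otherwise. For a class $\mathsf K$ of such algebras, $\Gamma\vDash_{\mathsf K}\phi$ means that every valuation in a member of $\mathsf K$ that gives the value $1$ to all of $\Gamma$ gives the value $1$ to $\phi$. An \emph{embedding} is an injective Boolean homomorphism that commutes with $\Diamond$ and preserves and reflects $\prec$. Embeddings commute with $\simpa$, and hence with the evaluation of formulas.

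For a compact Hausdorff space $X$, the regular open sets form a de Vries algebra $\RO(X)$ in which $O\prec V$ iff $\cl O\subseteq V$ \cite{deV62}. Finite meets in $\RO(X)$ are intersections, $\neg O=X\setminus\cl O$, and $\bigvee_i O_i=\Int\cl\bigcup_i O_i$.

\begin{definition}
A \emph{modal compact Hausdorff space} is a compact Hausdorff space $X$ with a binary relation $R$ such that each $R[x]$ is closed, and $R^{-1}[-]$ sends closed sets to closed sets and open sets to open sets. It is a \emph{descriptive frame} if $X$ is a Stone space. Its \emph{algebra} is $(\RO(X),\prec,\Diamond^U)$, where
\[
\Diamond^UO=\Int R^{-1}[\cl O].
\]
\end{definition}

The next two facts are known. We include their short verifications to keep the argument self-contained.

\begin{proposition}[{\cite[Prop.~4.15, Thm.~5.8]{BBH15}}]\label{prop:background}
\mbox{}
\begin{enumerate}[itemsep=0pt]
\item Upper continuous modal contact algebras are finitely additive.
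\item The algebra of a modal compact Hausdorff space is an upper continuous modal de Vries algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Upper continuity and (S4) make $\Diamond$ order preserving. If $a_1\prec b_1$ and $a_2\prec b_2$, then $\Diamond(a_1\vee a_2)\le\Diamond b_1\vee\Diamond b_2$. Taking the meet over $b_1$ and then over $b_2$ gives $\Diamond(a_1\vee a_2)\le\Diamond a_1\vee\Diamond a_2$.

(2). The set $\Diamond^UO$ is the interior of a closed set, so it is regular open. Clearly $\Diamond^U$ is order preserving and $\Diamond^U\varnothing=\varnothing$. If $O_1\prec V_1$ and $O_2\prec V_2$, then
\[
\cl\Diamond^U(O_1\vee O_2)\subseteq R^{-1}[\cl O_1\cup\cl O_2]\subseteq R^{-1}[V_1]\cup R^{-1}[V_2]\subseteq\Diamond^UV_1\vee\Diamond^UV_2.
\]
If $x\notin R^{-1}[\cl O]$, then normality gives a regular open $V\supseteq\cl O$ whose closure misses $R[x]$, so that $x\notin\Diamond^UV$. Thus every lower bound of $\{\Diamond^UV:O\prec V\}$ is an open subset of $R^{-1}[\cl O]$, and so lies in $\Diamond^UO$.
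\end{proof}

We will work with the following classes. By Proposition~\ref{prop:background}, each is contained in the next.

\begin{center}
\begin{tabular}{|ll|}\hline
\textbf{Class} & \textbf{Members}\\ \hline
$\DFrm$ & algebras of descriptive frames\\
$\MKHaus$ & algebras of modal compact Hausdorff spaces\\
$\UMDeV$ & upper continuous modal de Vries algebras\\
$\AMDeV$ & finitely additive modal de Vries algebras\\
$\AMCon$ & finitely additive modal contact algebras\\ \hline
\end{tabular}
\end{center}

Finally, a \emph{modal algebra} is a Boolean algebra with an operator $\Diamond$ preserving finite joins. We use the J\'onsson--Tarski representation (see \cite{JT51} and \cite[Ch.~5]{BRV01}): on the Stone space $Z$ of a modal algebra $A$ there is a relation $Q$, closed in $Z\times Z$, such that $\Diamond U=Q^{-1}[U]$ when the elements $U$ of $A$ are identified with the clopen subsets of $Z$.

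\section{A representation theorem for modal contact algebras}\label{sec:rep}

In this section we embed a given $\B=(B,\prec,\Diamond)\in\AMCon$ into the algebra of a descriptive frame. For an ultrafilter $x$ of $B$, put
\[
F_x=\{b: a\prec b\text{ for some }a\in x\},\qquad I_x=\{a:\Diamond a\notin x\}.
\]
Then $F_x$ is a filter by (S1), (S2), and (S4), and $I_x$ is an ideal by finite additivity. We define two relations on ultrafilters by
\[
xCy\iff F_x\subseteq y,\qquad\qquad xSy\iff y\cap I_x=\varnothing.
\]

\begin{lemma}\label{lem:ult}
\mbox{}
\begin{enumerate}[itemsep=0pt]
\item $C$ is reflexive and symmetric.
\item $\Diamond a\in x$ iff there is $y$ with $xSy$ and $a\in y$.
\item If $a\not\prec b$, then there are $x,y$ with $xCy$, $a\in x$, and $b\notin y$.
\item If $xCy$ and $xSx'$, then there is $y'$ with $x'Cy'$ and $ySy'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from (S5) and (S6). For the other items we use that a filter disjoint from an ideal extends to an ultrafilter disjoint from that ideal.

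(2). If $\Diamond a\in x$, then the principal filter of $a$ is disjoint from $I_x$, which gives $y$. The converse holds by the definition of $S$.

(3). The ideal $\{c:c\prec b\}$ does not contain $a$, so it is disjoint from some ultrafilter $x\ni a$. Then $b\notin F_x$, so $F_x$ extends to an ultrafilter $y$ with $b\notin y$.

(4). It suffices to show that $F_{x'}$ is disjoint from $I_y$. Let $a\in x'$ and $a\prec b$. Then $\Diamond a\in x$ because $xSx'$, and $\Diamond a\prec\Diamond b$ by \eqref{eq:prox}. Since $xCy$, we get $\Diamond b\in y$, that is, $b\notin I_y$.
\end{proof}

The next lemma expresses $\prec$ through two homomorphisms into a modal algebra.

\begin{lemma}\label{lem:two}
There are a set $E$, an operator $\Diamond$ making $A=\wp(E)$ a modal algebra, and modal algebra homomorphisms $f_0,f_1\colon B\to A$ that satisfy \eqref{eq:two} for all $a,b\in B$.
\end{lemma}

\begin{proof}
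Let $E=\{(x_0,x_1):x_0Cx_1\}$. Call $(y_0,y_1)\in E$ a \emph{successor} of $(x_0,x_1)\in E$ if $x_0Sy_0$ and $x_1Sy_1$, and for $U\subseteq E$ let $\Diamond U$ be the set of pairs in $E$ with a successor in $U$. For $i=0,1$ define a Boolean homomorphism by
\[
f_i(a)=\{(x_0,x_1)\in E:a\in x_i\}.
\]
By Lemma~\ref{lem:ult}(2), $\Diamond f_0(a)\subseteq f_0(\Diamond a)$. Conversely, let $(x_0,x_1)\in f_0(\Diamond a)$. Lemma~\ref{lem:ult}(2) gives $y_0\ni a$ with $x_0Sy_0$, and Lemma~\ref{lem:ult}(4) completes $y_0$ to a successor $(y_0,y_1)$ of $(x_0,x_1)$. Hence $f_0$ commutes with $\Diamond$. Since $C$ is symmetric, so does $f_1$.

If $(x_0,x_1)\in E$, then $x_iCx_j$ for all $i,j\in\{0,1\}$ by Lemma~\ref{lem:ult}(1). Thus $a\prec b$ implies $f_i(a)\subseteq f_j(b)$ for all $i,j$. If $a\not\prec b$, then $f_0(a)\not\subseteq f_1(b)$ by Lemma~\ref{lem:ult}(3). This proves \eqref{eq:two}.
\end{proof}

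We can now build the space. Let $(Z,Q)$ be the J\'onsson--Tarski dual of $A$, and regard each $f_i(a)$ as a clopen subset of $Z$. Put
\[
L=\{0\}\cup\{\pm1/n:n\ge1\}\subseteq\mathbb R,\qquad X=Z\times L,
\]
and let $(z,t)R(z',t')$ iff $zQz'$ and $t=t'$. Then $X$ is a Stone space and
\begin{equation}\label{eq:rect}
R^{-1}[U\times V]=\Diamond U\times V\qquad\text{for all clopen $U\subseteq Z$ and all $V\subseteq L$.}
\end{equation}
By \eqref{eq:rect}, $R^{-1}[-]$ preserves open sets. Since $R$ is closed in the compact space $X\times X$, each $R[x]$ is closed and $R^{-1}[-]$ preserves closed sets. So $(X,R)$ is a descriptive frame. We denote its algebra by $\B^\dagger$.

\begin{theorem}\label{thm:rep}
Every $\B\in\AMCon$ embeds into $\B^\dagger\in\DFrm$.
\end{theorem}

\begin{proof}
Let $L_0=L\cap[-1,0]$ and $L_1=L\cap[0,1]$. For $a\in B$ define a closed set $k(a)$ and an open set $h(a)$ by
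\[
k(a)=(f_0(a)\times L_0)\cup(f_1(a)\times L_1),\qquad h(a)=X\setminus k(\neg a).
\]
Their slices over a point $t\in L$ are as follows:
\[
\begin{array}{c|ccc}
 & t<0 & t=0 & t>0\\ \hline
k(a) & f_0(a) & f_0(a)\cup f_1(a) & f_1(a)\\
h(a) & f_0(a) & f_0(a)\cap f_1(a) & f_1(a)
\end{array}
\]
Since $0$ is a limit point of $L$ from both sides, the table shows that $\cl h(a)=k(a)$. Consequently,
\[
\Int k(a)=X\setminus\cl h(\neg a)=X\setminus k(\neg a)=h(a).
\]
So $h(a)$ is regular open, and its complement in $\RO(X)$ is $X\setminus k(a)=h(\neg a)$. By the table, $h$ also preserves finite meets. Thus $h\colon B\to\RO(X)$ is a Boolean homomorphism.

The inclusion $k(a)\subseteq h(b)$ holds iff it holds over $t=0$. Hence, by \eqref{eq:two},
\[
h(a)\prec h(b)\iff f_0(a)\cup f_1(a)\subseteq f_0(b)\cap f_1(b)\iff a\prec b.
\]
In particular, $h(a)=\varnothing$ implies $a\prec0$, so $h$ is injective. Finally, \eqref{eq:rect} and Lemma~\ref{lem:two} give $R^{-1}[k(a)]=k(\Diamond a)$. Therefore
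\[
\Diamond^Uh(a)=\Int R^{-1}[k(a)]=\Int k(\Diamond a)=h(\Diamond a).\qedhere
\]
\end{proof}

\section{Completeness of $\MSSIC$}\label{sec:compl}

It remains to pass from the calculus to $\AMCon$. This is a routine Lindenbaum argument (cf.\ \cite[Thm.~3.4]{BCGZ24} for the case $\Gamma=\varnothing$), which we carry out from the axioms.

\begin{lemma}\label{lem:lind}
$\Gamma\vdash\phi$ iff $\Gamma\vDash_{\AMCon}\phi$.
\end{lemma}

\begin{proof}
Fix a valuation in a member of $\AMCon$. Axioms (A1)--(A5) take the value $1$ by (S1)--(S6). So do (A8)--(A11), because $\simpa$ takes only the values $0$ and $1$, and $\univ a=1$ iff $a=1$. Axiom (K) follows from finite additivity, and (Add) from \eqref{eq:prox} and (S6). The rules preserve the value $1$. This proves soundness.

Suppose now that $\Gamma\nvdash\phi$. Then $\{\univ\gamma:\gamma\in\Gamma\}\cup\{\neg\phi\}$ extends to a maximal consistent set $w$. For formulas $\alpha,\beta$ write $\alpha\prec\beta$ if $(\alpha\simpa\beta)\in w$, and put $T=\{\theta:\top\prec\theta\}$. Then $\Gamma\subseteq T$, and $\phi\notin T$ because $T\subseteq w$ by (A4).

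By (A2), (A3), and replacement, $\alpha\prec\beta$ remains true if $\alpha$ is provably strengthened or $\beta$ is provably weakened. In particular, $T$ is closed under provable implication. It contains all theorems by (R), and it is closed under conjunction by (A3). So, writing $\alpha\le\beta$ for $(\alpha\to\beta)\in T$, we obtain a preorder on formulas whose quotient is a Boolean algebra $B$. The class $[\theta]$ equals $1$ iff $\theta\in T$.

We show that $\prec$ makes $B$ a contact algebra. Let $\alpha\prec\beta\le\beta'$. From $\top\prec(\beta\to\beta')$ we get $\alpha\prec(\beta\to\beta')$. Then $\alpha\prec\beta\wedge(\beta\to\beta')$ by (A3), and so $\alpha\prec\beta'$. Passing to contrapositives by (A5), we see also that $\alpha'\le\alpha\prec\beta$ implies $\alpha'\prec\beta$. Hence $\prec$ is well defined on $B$ and satisfies (S4). Conditions (S1), (S2), (S3), and (S6) follow from (A1), (A3), (A2), and (A5), respectively. If $\alpha\prec\beta$, then $(\alpha\simpa\beta)\in T$ by (A10), and so $\alpha\le\beta$ by (A4). This is (S5).

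By (Add), $\alpha\prec\beta$ implies $\Box\alpha\prec\Box\beta$. Taking $\alpha=\top$ and using $\vdash\Box\top$, we find that $T$ is closed under $\Box$. So, by (K), $\Box$ is well defined on $B$ and preserves finite meets. Its dual $\Diamond$ preserves finite joins, and it satisfies \eqref{eq:prox} by (S6). Thus $(B,\prec,\Diamond)\in\AMCon$.

Let $v(p)=[p]$ for each letter $p$. We claim that $v(\theta)=[\theta]$ for all $\theta$. In the induction only the case $\sigma=\alpha\simpa\beta$ needs an argument. If $\alpha\prec\beta$, we have already seen that $[\sigma]=1$. Otherwise $\neg\univ\sigma\in w$ by (A10), so $\neg\univ\sigma\in T$ by (A9), and $\neg\sigma\in T$ by (A10) again. Thus $[\sigma]=0$, as required. Therefore $v$ gives the value $1$ to all of $\Gamma$ but not to $\phi$.
\end{proof}

\begin{remark}\label{rem:global}
If $\Gamma\vdash\phi$, then $\phi$ is derivable from $\Gamma$ using (R) and modus ponens. Conversely, if $\phi$ is derivable from $\Gamma$ by the rules of $\MSSIC$, then the first paragraph of the proof shows that $\Gamma\vDash_{\AMCon}\phi$, and so $\Gamma\vdash\phi$. The two notions of consequence therefore agree.
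\end{remark}

We arrive at the main theorem, which was obtained in \cite[Thms.~3.15, 4.15, 4.21, Cor.~4.16]{BCGZ24}.

\begin{theorem}\label{thm:main}
Let $\mathsf K$ be one of $\UMDeV$, $\MKHaus$, $\AMDeV$, $\DFrm$ or, more generally, any subclass of $\AMCon$ that contains $\B^\dagger$ for each $\B\in\AMCon$. Then, for all $\Gamma$ and $\phi$,
\[
\Gamma\vdash\phi\iff\Gamma\vDash_{\mathsf K}\phi.
\]
\end{theorem}

\begin{proof}
The four named classes lie between $\DFrm$ and $\AMCon$, so they satisfy the general hypothesis. Soundness follows from Lemma~\ref{lem:lind}. If $\Gamma\nvdash\phi$, the same lemma gives a valuation $v$ in some $\B\in\AMCon$ under which all of $\Gamma$ has the value $1$ and $\phi$ does not. Composing $v$ with the embedding of Theorem~\ref{thm:rep} gives such a valuation in $\B^\dagger\in\mathsf K$.
\end{proof}

\section{Lower continuity and admissibility of $\Pi_2$-rules}\label{sec:adm}

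In this section we draw further consequences from the shape of $\B^\dagger$. A contact algebra is \emph{zero-dimensional} if it satisfies
\begin{itemize}[leftmargin=1.6cm]
\item[(S9)] if $a\prec b$, then $a\prec c\prec c\prec b$ for some $c$.
\end{itemize}
Let $\mathsf Z$ be the class of zero-dimensional modal de Vries algebras that are both upper and lower continuous. By Proposition~\ref{prop:background}(1), $\mathsf Z\subseteq\AMCon$.

\begin{proposition}\label{prop:lower}
$\B^\dagger\in\mathsf Z$ for every $\B\in\AMCon$.
\end{proposition}

\begin{proof}
We know that $\B^\dagger\in\UMDeV$. It satisfies (S9) because in a Stone space there is a clopen set between any closed set and any open set containing it.

For lower continuity, let $O\in\RO(X)$ and $t\in L\setminus\{0\}$. Since $Z\times\{t\}$ is clopen in $X$, the slice $O_t$ is regular open in $Z$. It is even clopen, because $Z$ is the Stone space of the complete Boolean algebra $\wp(E)$ and so is extremally disconnected. Thus $P_t=O_t\times\{t\}$ is clopen, $P_t\prec O$, and
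\[
\Diamond^UP_t=Q^{-1}[O_t]\times\{t\}=\Diamond^UO\cap(Z\times\{t\}).
\]
As $Z\times(L\setminus\{0\})$ is dense in $X$, it follows that $\bigvee_{t\neq0}\Diamond^UP_t=\Diamond^UO$. Since $\Diamond^U$ is order preserving, it is lower continuous.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain:

\begin{corollary}\label{cor:lower}
$\MSSIC$ is strongly sound and complete with respect to every class between $\mathsf Z$ and $\AMCon$. This applies in particular to the zero-dimensional members of $\UMDeV$ and of $\AMDeV$, and to the finitely additive lower continuous modal de Vries algebras.
\end{corollary}

\begin{remark}
Completeness with respect to lower continuous modal de Vries algebras is left open at the end of \cite[Sec.~4]{BCGZ24}, for want of a suitable MacNeille completion. Corollary~\ref{cor:lower} establishes it. Finite additivity cannot be dropped for soundness, since (K) may fail without it \cite[Rem.~4.22]{BCGZ24}. We do not address the problem of axiomatizing the class of all lower continuous modal de Vries algebras.
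\end{remark}

We conclude with the five $\Pi_2$-rules studied in \cite{BCGZ24}. Each of them infers $G\to\chi$ from $F\to\chi$, where $F$ and $G$ are listed below and the letter $p$ does not occur in $\phi$, $\psi$, or $\chi$.
\[
\begin{array}{l|l|l}
 & F & G\\ \hline
(\rho7) & (\phi\simpa p)\wedge(p\simpa\psi) & \phi\simpa\psi\\
(\rho8) & p\wedge(p\simpa\phi) & \phi\\
(\rho9) & (p\simpa p)\wedge(\phi\simpa p)\wedge(p\simpa\psi) & \phi\simpa\psi\\
(\mathrm{UC}) & \Box p\wedge(p\simpa\phi) & \Box\phi\\
(\mathrm{LC}) & \Diamond p\wedge(p\simpa\phi) & \Diamond\phi
\end{array}
\]
The calculus $\UMSSIC$ is the extension of $\MSSIC$ by $(\rho7)$, $(\rho8)$, and (UC).

\begin{theorem}
All five rules are admissible in $\MSSIC$. In particular, $\UMSSIC$ and $\MSSIC$ have the same theorems.
\end{theorem}

\begin{proof}
Let $v$ be a valuation in a member of $\mathsf Z$, and let $v_c$ agree with $v$ except that $v_c(p)=c$. For each of the rules we have $v(G)\le\bigvee_c v_c(F)$. For $(\rho7)$ and $(\rho9)$ this follows from (S9). For $(\rho8)$, (UC), and (LC) it follows from the identities
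\[
a=\bigvee_{c\prec a}c,\qquad\Box a=\bigvee_{c\prec a}\Box c,\qquad\Diamond a=\bigvee_{c\prec a}\Diamond c.
\]
The first is a consequence of (S8), the second is upper continuity rewritten by (S6), and the third is lower continuity.

Suppose that $\vdash F\to\chi$. By soundness, $v_c(F)\le v_c(\chi)=v(\chi)$ for every $c$, and so $v(G)\le v(\chi)$. Thus $G\to\chi$ is valid in $\mathsf Z$, and $\vdash G\to\chi$ by Corollary~\ref{cor:lower}.
\end{proof}

\end{document}
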